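\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{t_{\mathrm S}}
\newcommand{\xS}{x_{\mathrm S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
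\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Splash--squeeze singularities in ideal incompressible MHD\\ by Schwarz reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ordoba, Enciso and Hernandez showed that analytic solutions of the two-dimensional ideal plasma--vacuum system can form a \emph{splash--squeeze} singularity: the interface touches itself and pinches off the vacuum magnetic field, Sobolev norms stay bounded, and analyticity is lost. We give a short, self-contained proof of their theorem. It shows in addition that analyticity lasts until the moment of contact.

The solution comes from one fixed point argument, in spaces of holomorphic functions whose width tends to zero exactly at the splash time. The closing gap is handled by a barrier and by the Schwarz reflection principle. No weighted spaces or Dirichlet-to-Neumann operators are needed.
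\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A free boundary forms a \emph{splash} when two of its arcs meet while the curve and the fluid remain regular. In the classical examples the gap between the arcs is empty, and analytic solutions are still analytic at the time of contact. C\'ordoba, Enciso and Hernandez \cite{CEH} discovered that this changes when the gap carries a magnetic field. The arcs can still meet with bounded Sobolev norms, but the field between them then has a zero of infinite order, so analyticity breaks down. They call this a \emph{splash--squeeze} singularity.

The proof in \cite{CEH} builds a Sobolev existence theory that is uniform in the width of the gap. Our purpose is to show that the theorem follows from a much smaller argument, carried out with analytic functions throughout.

\subsection{The ideal MHD system}

We use the setting of \cite{CEH}. Let $\T=\R/2\pi\Z$. The chamber $\cC\subset\T\times\R$ is the region bounded by the floor $\{x_2=0\}$ and the two walls
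\[
\cW_1=\{x_2=10\},\qquad \cW_2=\{|x-(0,1)|=1/10\}.
\]
The plasma fills the region $\Omega(t)$ between the floor and an interface $\Gamma(t)$. The rest of the chamber is the vacuum $\cV(t)$. The velocity $u$, the magnetic field $b$ and the total pressure $p$ of the plasma, and the vacuum field $h$, satisfy\footnote{The right side of the induction equation is misprinted in \cite{CEH}. The Lagrangian system used there corresponds to the standard form written here.}
\begin{equation}\label{MHD}
\begin{aligned}
&\del_tu+u\cdot\nabla u=b\cdot\nabla b-\nabla p,\qquad \del_tb+u\cdot\nabla b=b\cdot\nabla u &&\text{in }\Omega(t),\\
&\nabla\cdot u=\nabla\cdot b=0&&\text{in }\Omega(t),\\
&\nabla\cdot h=\nabla^\perp\cdot h=0&&\text{in }\cV(t),\\
&n\cdot b=n\cdot h=0,\qquad p=\tfrac12|h|^2&&\text{on }\Gamma(t),\\
&u_2=b_2=0&&\text{on }\{x_2=0\},\\
&n\cdot h=0,\qquad \textstyle\int_{\cW_i}h\cdot d\vec r=1&&\text{on }\cW_i,\ i=1,2,
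\end{aligned}
\end{equation}
and $\Gamma(t)$ is transported by $u$. Here $\cW_1$ is oriented from left to right and $\cW_2$ counterclockwise. On $\Gamma(t)$ the unit normal $n$ points into the vacuum.

A solution is \emph{classical} if $\Gamma(t)$ is a $C^1$ family of embedded curves, $u,b,h$ are $C^1$ in $(t,x)$ up to the boundary, and $p,\nabla p$ are continuous up to the boundary. A function is \emph{analytic} at a boundary point if it has a real-analytic extension to a neighborhood of that point.

\subsection{Main result and strategy of the proof}

\begin{theorem}\label{main}
Let $k$ be a positive integer. There are analytic initial data $(u_0,b_0,h_0,\Gamma_0)$, with $b_0$ nowhere zero, a time $\tS>0$, and a solution of \eqref{MHD} on $[0,\tS]$ with these data, such that the following hold.
\begin{enumerate}
\item \emph{Smoothness.} The interface is parametrized by immersions $Z\in C([0,\tS];C^{k+2}(\T))$. The spatial derivatives of $u,b,p,h$ of order at most $k+1$ are bounded uniformly on $[0,\tS]$. In particular the solution stays bounded in $H^k$.
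\item \emph{Splash.} The curve $\Gamma(t)$ is embedded for $t<\tS$. The curve $\Gamma(\tS)$ has exactly one double point $\xS$, at which its two arcs are tangent and do not cross.
\item \emph{Squeeze.} The vacuum $\cV(\tS)$ has two components, and $\xS$ is the only zero of $h(\tS)$ in their closure. Moreover $|h(\tS,x)|\le Ce^{-c/|x-\xS|}$.
\item \emph{Analytic breakdown.} For $0\le t<\tS$ the solution is analytic in $(t,x)$ up to the boundary. The field $h(\tS)$ is not analytic at $\xS$.
\end{enumerate}
Every classical solution with the same data coincides with this one for as long as both exist.
\end{theorem}

This contains Theorem 1.1 of \cite{CEH}. There, analyticity is lost at some unspecified time $t_\star\in(0,\tS]$; here $t_\star=\tS$. We do not reprove the existence theory for Sobolev data developed in \cite{CEH}, which is of separate interest. The proof rests on three observations.

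\emph{Reflection.} The plasma feels the vacuum only through the pressure $q=\frac12|h|^2$ on the interface. Let $z(\theta)$ be an analytic parametrization of the interface in complex notation. The function $(h_1-ih_2)(z(\theta))\,z'(\theta)$ is holomorphic for small $\Im\theta>0$, and it is real for real $\theta$ because $h$ is tangent. It therefore reflects. Consequently, in any strip that is thin compared with the gap, the analytic norm of $q$ is controlled by that of $z$ and by an ordinary H\"older norm of $h$. A barrier bounds this H\"older norm independently of the gap.

\emph{A shrinking width.} We solve the equations in H\"older spaces of holomorphic functions whose width decreases linearly in time. In these spaces, integration in time gains a full derivative, with a constant that stays bounded as the width tends to zero. If the plasma moves fast compared with the magnetic fields, the width needs to shrink only slowly compared with the gap. We can then let the two vanish together, and at that moment the analytic bound becomes a $C^{k+2}$ bound.

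\emph{The splash time as an unknown.} We rescale time separately for each trial solution, so that all of them splash at the same instant. Schauder's fixed point theorem then applies, and we never have to estimate the difference of two nearly pinched vacuum fields.

\subsection{Literature review}

Splash singularities were found for water waves by Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG}, and in three dimensions by Coutand and Shkoller \cite{CS}. Fefferman, Ionescu and Lie \cite{FIL} excluded them between two fluids. More recently, Luo and Yang \cite{LY} constructed self-intersections for ideal MHD with surface tension and no vacuum field, and Hao \cite{Hao} gave a conditional no-splash criterion for an Euler--MHD interface. Local well-posedness of plasma--vacuum problems with separated interfaces is treated in \cite{SWZ,LL}, in other geometries. We know of no proof of the splash--squeeze theorem other than the one in \cite{CEH}.

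Several ideas are taken from \cite{CEH}. These are the two-wall geometry, the view of $h$ as a function of the interface, the conformal Lagrangian labels aligned with $b$, and the forward-in-time construction from nearly touching data. The decay of $h$ in the neck and its incompatibility with analyticity are also their discoveries. None of their estimates is used.

Shrinking complex domains are the standard tool of Cauchy--Kovalevskaya theory \cite{Nagumo,Nirenberg,Nishida}, and versions based on compactness appear in \cite{Nagumo,Zub}. Domains of analyticity that degenerate at a chosen time were used for the Muskat problem in \cite{CCFG}. Our gain of a derivative is a form of maximal regularity in H\"older spaces, as in \cite{DPG}, and Lemma~\ref{holder}(a),(b) is the Hardy--Littlewood description of H\"older continuous holomorphic functions \cite{HL}. We obtain analyticity from translation invariance by a familiar parameter trick \cite{Angenent}. Uniqueness is proved by the relative energy method \cite{Dafermos}; see \cite{IPTT} for difference estimates in free boundary MHD without a vacuum field.

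\subsection{Organization of the paper}

Section~\ref{setup} describes the geometry and the initial data. Section~\ref{lagr} introduces the Lagrangian system and the function spaces. Section~\ref{pinch} contains the two vacuum estimates, and Section~\ref{constr} constructs the solution. Two linear lemmas stated in Section~\ref{lagr} are proved in Section~\ref{support}. Section~\ref{breakdown} proves analyticity in time and uniqueness, and completes the proof of Theorem~\ref{main}.

\section{General setup}\label{setup}

We fix $k\ge1$ and $\alpha=1/2$. Until Section~\ref{breakdown}, constants $c,C$ depend only on $k$ and on the reference configuration chosen next.

Besides basic complex analysis, the maximum principle and Hopf's lemma, we use two forms of the Schauder estimates \cite[Chapter 6]{GT}. On a smooth bounded domain, the Laplacian with zero boundary values is an isomorphism from $C^{j+2,\alpha}$ onto $C^{j,\alpha}$. Locally, suppose a function is harmonic in the unit disc, or is harmonic on one side of a $C^{j+2,\alpha}$ graph in that disc and constant on the graph. Then its $C^{j+2,\alpha}$ norm in the disc of radius $1/2$ is at most a constant times its supremum, and the constant depends only on $j$ and the norm of the graph.

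\subsection{The reference splash}

Consider the closed analytic curve in $\T\times\R$ given by
\[
\gamma(\tau)=\Big(2\arg\big(\cos\tfrac\tau2+i\sin\tfrac\tau2\,\cos^2\tau\big),\ 2-\tfrac32\cos\tau\Big),
\]
where the argument is continuous and vanishes at $\tau=0$. It is an immersion, because $\gamma_2'\neq0$ for $\tau\notin\pi\Z$ and $\gamma_1'=1$ for $\tau\in\pi\Z$. It is symmetric about $x_1=0$. On $(0,\pi)$ the height $\gamma_2$ increases, $0\le\gamma_1<\pi$, and $\gamma_1$ vanishes only at $\pi/2$. Hence the only double point is $(0,2)=\gamma(\pm\pi/2)$. Near it the curve consists of the arcs
\begin{equation}\label{arcs}
x_1=\pm\tfrac89(x_2-2)^2+O(|x_2-2|^3).
\end{equation}
The loop $|\tau|\le\pi/2$ surrounds $\cW_2$, since $|\gamma_1|>1/4$ when $|\gamma_2-1|\le1/10$.

The region between the floor and $\gamma$ is doubly connected. It is therefore the image of a conformal map $X_*$ defined on $\T\times(0,L)$ for some $L>0$, with the end $\T\times\{0\}$ corresponding to the floor. Apply Schwarz reflection along the floor and along $\gamma$, treating the two arcs at $(0,2)$ separately. This extends $X_*$ to a conformal immersion of a neighborhood of
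\[
\Sigma=\T\times[-L,L],\qquad\text{whose points we write as }a=(\theta,\psi).
\]
The curve $X_*(\cdot,L)$ is a reparametrization of $\gamma$. Let $\theta_+$ and $\theta_-$ be the labels of $(0,2)$ on the right and left arcs.

The plasma is labeled by $\Sigma^+=\T\times[0,L]$. The lower half of $\Sigma$ only serves to encode the floor. We call a map $X=(X_1,X_2)$ on $\Sigma$ \emph{symmetric} if $X_1$ is even and $X_2$ is odd in $\psi$. The map $X_*$ is symmetric.

Write $\{f,g\}=f_\theta g_\psi-f_\psi g_\theta$ and $J_X=\{X_1,X_2\}$. Choose a trigonometric polynomial $\varphi_0$ with $\varphi_0'(\theta_\pm)<0$, and put
\[
\varphi=\psi\,\varphi_0(\theta),\qquad U_*=\{X_*,\varphi\}/J_{X_*}.
\]
Then $U_*$ is symmetric. On $\psi=L$ its normal component is $-L\varphi_0'/|\del_\psi X_*|$. Thus $U_*$ pushes the two touching arcs toward each other:
\begin{equation}\label{closing}
(U_*)_1(\theta_+,L)<0<(U_*)_1(\theta_-,L).
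\end{equation}

\subsection{Admissible interfaces}

\begin{definition}
A map $X:\Sigma\to\T\times\R$ is \emph{admissible} if it is symmetric and $\|X-X_*\|_{C^{k+2,\alpha}(\Sigma)}<r_0$. Its interface $\Gamma$ is the curve $Z=X(\cdot,L)$.
\end{definition}

Let $Q_s=\{|x_1|<s,\ |x_2-2|<s\}$.

\begin{lemma}\label{geom}
There are $\sigma,\kappa>0$ such that, for all sufficiently small $r_0$, admissible maps have the following properties.
\begin{enumerate}
\item[(i)] $\Gamma\cap Q_\sigma$ consists of two graphs $x_1=g_\pm(x_2)$, bounded in $C^{k+2,\alpha}$, with $|g_\pm|<\sigma/4$ and $|g_\pm'|\le1$. The width $g=g_+-g_-$ is strictly convex, is at least $c$ for $|x_2-2|\ge\sigma/4$, and attains its minimum $\delta(X)$ in $|x_2-2|<\sigma/4$. We call $\delta(X)$ the \emph{pinch}; it may be negative.
\item[(ii)] If $\delta(X)>0$, then $X$ embeds $\Sigma^+$ onto the closed region between the floor and $\Gamma$, the vacuum satisfies $\cV\cap Q_\sigma=\{g_-(x_2)<x_1<g_+(x_2)\}$, and
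\begin{equation}\label{chord}
|Z(\theta)-Z(\theta')|\ge c\min\big(|\theta-\theta'|,\delta(X)\big).
\end{equation}
If $\delta(X)=0$, the same holds except that $\Gamma$ has exactly one double point, where its arcs are tangent and do not cross.
\item[(iii)] Let $X(s)$ be a path of admissible maps, $C^1$ in $(s,a)$. Suppose that $\sup|\lambda^{-1}\del_sX-U_*|<r_0$ for some constant $\lambda>0$. Then $\delta(X(s))-\delta(X(s'))\ge\lambda\kappa(s'-s)$ for $s<s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{arcs}, part (i) holds for $X_*$ when $\sigma$ is small, with $g''\ge2$. It persists for nearby maps.

The map $X_*$ is an immersion, and it is injective on $\Sigma^+$ apart from the pair $(\theta_\pm,L)$. By compactness, two distinct points of $\Sigma^+$ with the same image under $X$ must be close to this pair. But $X$ maps half-neighborhoods of $(\theta_+,L)$ and $(\theta_-,L)$ injectively into $\{x_1\ge g_+\}$ and $\{x_1\le g_-\}$. Also $X_2=0$ on $\psi=0$ by symmetry. This proves (ii) except for \eqref{chord}. That bound is clear when $|\theta-\theta'|$ is small, and when $\{\theta,\theta'\}$ is away from both the diagonal and $\{\theta_+,\theta_-\}$. In the remaining case it holds because the two graphs are at distance at least $\delta(X)/2$.

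For (iii), differentiate $Z_1=g_\pm(s,Z_2)$ to get $\del_sg_\pm=\del_sZ_1-g_\pm'\,\del_sZ_2$. The slopes $g_\pm'$ are small when $\sigma$ and $r_0$ are. So \eqref{closing} gives $\del_sg\le-\lambda\kappa$ at every height.
\end{proof}

\subsection{Initial data}

Let $T$ and $\eps$ be small positive numbers, to be fixed in Section~\ref{constr}. Define
\[
X_0=X_*-TU_*,\qquad J_0=J_{X_0},\qquad U_0=\{X_0,\varphi\}/J_0,\qquad \cB=J_0^{-1}\del_\theta=\{\,\cdot\,,\psi\}/J_0 .
\]
For small $T$ the map $X_0$ is admissible, and $\delta(X_0)>0$ by Lemma~\ref{geom}(iii). Our data are
\begin{equation}\label{data}
\Omega_0=X_0(\T\times(0,L)),\qquad u_0\circ X_0=\eps^{-1}U_0,\qquad b_0\circ X_0=\cB X_0,
\end{equation}
together with the vacuum field $h_0$ that $\Omega_0$ determines. The fields $u_0$ and $b_0$ are divergence free, because they have the stream functions $\eps^{-1}\varphi\circ X_0^{-1}$ and $\psi\circ X_0^{-1}$.

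\subsection{The external magnetic field}

Let $X$ be admissible with $\delta(X)\ge0$, and let $\nu$ be the normal on the walls pointing out of $\cV$. The conditions on $h$ in \eqref{MHD}, other than the pressure balance, say that $h=(\del_{x_2}\Psi,-\del_{x_1}\Psi)$, where $\Psi\in C(\overline\cV)$ satisfies
\begin{equation}\label{vac}
\Delta\Psi=0\ \text{ in }\cV,\qquad \Psi=0\ \text{ on }\Gamma,\qquad \Psi\text{ is constant on }\cW_i,\qquad \int_{\cW_i}\del_\nu\Psi=1\quad(i=1,2).
\end{equation}
This problem has at most one solution. Indeed, the difference of two solutions has zero flux through each wall, so by Hopf's lemma it has no positive maximum and no negative minimum. For the same reason a solution cannot attain its minimum on a wall. Hence $\Psi>0$ in $\cV$, and $\nabla\Psi\neq0$ at every simple point of $\Gamma$. Existence is part of Proposition~\ref{real}. We write
\[
q[X](\theta)=\tfrac12|\nabla\Psi(Z(\theta))|^2
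\]
for the magnetic pressure on the interface. It depends on $X$ only through $Z$.

\section{Lagrangian system}\label{lagr}

\subsection{The equation for the flow map}

Put $\nabla_X=(\nabla X)^{-T}\nabla$ and $\cL_X=\dive(A_X\nabla\,\cdot\,)$, where $A_X=J_X(\nabla X)^{-1}(\nabla X)^{-T}$. If $P=p\circ X$, then $\nabla_XP=(\nabla p)\circ X$ and $\cL_XP=J_X(\Delta p)\circ X$. We shall solve, on $\Sigma$,
\begin{equation}\label{L}
\begin{gathered}
\del_t^2X=\cB^2X-\nabla_XP,\qquad X(0)=X_0,\qquad \del_tX(0)=\eps^{-1}U_0,\\
\cL_XP=2\{\del_tX_1,\del_tX_2\}-2\{\cB X_1,\cB X_2\},\qquad P=q[X]\ \text{ on }\psi=\pm L .
\end{gathered}
\end{equation}

\begin{proposition}\label{back}
Let $X(t)$ be a solution of \eqref{L} that is admissible, has positive pinch, and is $C^2$ in time with values in $C^\infty(\Sigma)$. Define $u,b,p$ on $X(t,\Sigma^+)$ by $u\circ X=\del_tX$, $b\circ X=\cB X$ and $p\circ X=P$, and define $h$ by \eqref{vac}. These solve \eqref{MHD} with the data \eqref{data}.
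\end{proposition}

\begin{proof}
In the labels, $\del_t+u\cdot\nabla$ becomes $\del_t$ and $b\cdot\nabla$ becomes $\cB$. So the momentum equation is the first equation of \eqref{L}, and the induction equation is the identity $\del_t\cB X=\cB\del_tX$. The field $b$ is tangent to the interface because $\cB$ is a multiple of $\del_\theta$. The conditions on the floor follow from symmetry.

It remains to check incompressibility. Direct differentiation gives
\[
\cB\big(\{f,g\}/J_0\big)=\big(\{\cB f,g\}+\{f,\cB g\}\big)/J_0 .
\]
For $G=\nabla_XP$ we also have $\{G_1,X_2\}+\{X_1,G_2\}=\cL_XP$. Hence $\cJ=J_X/J_0$ satisfies
\[
J_0\,(\del_t^2-\cB^2)\cJ=-\cL_XP+2\{\del_tX_1,\del_tX_2\}-2\{\cB X_1,\cB X_2\}=0 .
\]
Initially $\cJ=1$ and $\del_t\cJ=(\nabla\cdot u_0)\circ X_0=0$. The operator factors as $(\del_t-\cB)(\del_t+\cB)$, and $\cB$ is a real vector field on each circle $\psi=\text{const}$. Solving two transport equations gives $\cJ\equiv1$. Therefore $(\nabla\cdot u)\circ X=\del_t\cJ/\cJ=0$ and $(\nabla\cdot b)\circ X=\cB\cJ/\cJ=0$.
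\end{proof}

Let $\cL_X^{-1}$ be the inverse of $\cL_X$ with zero boundary values, and regard $q$ as a function on $\Sigma$ that does not depend on $\psi$. Then the evolution in \eqref{L} reads
\begin{equation}\label{F}
\del_t^2X=F_1(X,\del_tX)+F_2(X,q[X]),
\end{equation}
where
\begin{align*}
F_1(X,U)&=-2\,\nabla_X\cL_X^{-1}\{U_1,U_2\},\\
F_2(X,q)&=\cB^2X-\nabla_X\Big(q-\cL_X^{-1}\big(\cL_Xq+2\{\cB X_1,\cB X_2\}\big)\Big).
\end{align*}
Both terms are symmetric when $X$ and $U$ are, because $\cL_X$ then commutes with $\psi\mapsto-\psi$.

\subsection{Function spaces}

For $a=(\theta,\psi)\in(\C/2\pi\Z)\times\C$ and $0<\rho\le1$, let
\[
N(a)=|\Im\theta|+2\dist(\psi,[-L,L]),\qquad D_\rho=\{N<\rho\}.
\]
The function $N$ is convex and $3$-Lipschitz. Let $E^j_\rho$ be the space of holomorphic functions on $D_\rho$ whose derivatives of order at most $j$ are bounded and $\alpha$-H\"older continuous. Its norm $\|\cdot\|_{j,\rho}$ is the sum of the suprema and H\"older seminorms of these derivatives. We set $E^j_0=C^{j,\alpha}(\Sigma)$.

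By the Leibniz rule, $\|fg\|_{j,\rho}\le C_j\|f\|_{j,\rho}\|g\|_{j,\rho}$ with $C_j$ independent of $\rho$. For a function of $\theta$ alone, the norm is the H\"older norm on the strip $S_\rho=\{|\Im\theta|<\rho\}$. We identify functions on $\Sigma$ with their holomorphic extensions, and dot products are extended bilinearly. By Vitali's theorem, a bounded sequence in $E^j_\rho$ that converges on $\Sigma$ converges locally uniformly in $D_\rho$, and the limit obeys the same bound.

The next two lemmas are proved in Section~\ref{support}.

\begin{lemma}\label{gain}
Let $K>0$, $\rho_1\le1$, $\rho(s)=\rho_1-Ks$ and $0\le t\le\rho_1/K$. If $F$ is continuous on $[0,t)\times\Sigma$ and $\|F(s)\|_{j,\rho(s)}\le M$ for $s<t$, then
\[
\Big\|\int_0^tF(s)\,ds\Big\|_{j+1,\rho(t)}\le\frac{C_jM}{K}.
\]
\end{lemma}

\begin{lemma}\label{laplace}
Let $0\le\rho\le1$ and $f\in E^j_\rho$. The solution of $\Delta P=f$ in $\Sigma$, $P=0$ on $\del\Sigma$, satisfies $\|P\|_{j+2,\rho}\le C_j\|f\|_{j,\rho}$.
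\end{lemma}

Fix $\rho_0\in(0,1]$ so that $X_*$ and $1/J_{X_*}$ are holomorphic near $\overline{D_{\rho_0}}$. For small $T$,
\begin{equation}\label{close}
\|X_0-X_*\|_{k+2,\rho_0}+\|U_0-U_*\|_{k+2,\rho_0}\le CT,\qquad \|J_0^{-1}\|_{k+2,\rho_0}\le C .
\end{equation}

\begin{proposition}\label{plasma}
If $r_0$ is small enough, then for $0\le\rho\le\rho_0$ and $\|X-X_*\|_{k+2,\rho}<r_0$,
\[
\|F_1(X,U)\|_{k+1,\rho}\le C\|U\|_{k+1,\rho}^2,\qquad \|F_2(X,q)\|_{k,\rho}\le C\big(1+\|q\|_{k+1,\rho}\big).
\]
Here $X,U,q$ may be complex, and $F_1,F_2$ depend holomorphically on them.
\end{proposition}

\begin{proof}
Since $X_*$ is conformal, $A_{X_*}=I$. The algebra property and a geometric series show that $J_X^{-1}$ is bounded in $E^{k+1}_\rho$ and that $\|A_X-I\|_{k+1,\rho}\le Cr_0$. So $\cL_X-\Delta:E^{j+2}_\rho\to E^j_\rho$ has norm at most $Cr_0$ for $j=k-1,k$. By Lemma~\ref{laplace} and a Neumann series, $\cL_X^{-1}:E^j_\rho\to E^{j+2}_\rho$ is bounded and holomorphic in $X$. Use this with $j=k$ for $F_1$ and with $j=k-1$ for $F_2$.
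\end{proof}

\section{Pinch domain estimates}\label{pinch}

\subsection{H\"older bounds in the vacuum}

H\"older seminorms on $\overline\cV$ are taken with respect to the distance of the cylinder.

\begin{proposition}\label{real}
If $X$ is admissible and $\delta(X)\ge0$, then \eqref{vac} has a solution, and
\begin{equation}\label{vacbound}
\|\Psi\|_{C^{k+2,\alpha}(\overline\cV)}\le C,\qquad |\nabla\Psi(x)|\le Ce^{-c/\sqrt{g(x_2)}}\quad\text{in }\overline\cV\cap Q_{\sigma/2}.
\end{equation}
On this set of maps, $X\mapsto q[X]$ is continuous from $C^1(\Sigma)$ to $C(\T)$.
\end{proposition}

\begin{proof}
Assume first that $\delta(X)>0$.

\emph{Step 1: a bound for $\Psi$.} Consider the functions in $H^1(\cC)$ that vanish in the plasma and are constant on each wall. In this space, solve $\int\nabla\Psi\cdot\nabla\chi=\chi|_{\cW_1}+\chi|_{\cW_2}$ for all $\chi$, by the Riesz theorem. The result solves \eqref{vac}. The Poincar\'e and trace inequalities in the fixed chamber bound the two wall values. So $0<\Psi\le C$ in $\cV$.

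\emph{Step 2: decay in the neck.} We claim that
\begin{equation}\label{decay}
\Psi(x)\le Ce^{-c/\sqrt{g(x_2)}}\quad\text{in }\overline\cV\cap Q_{3\sigma/4}.
\end{equation}
Put $w=g(x_2)$, which we may assume small. For $|s|\le\sqrt w$ we have $g(x_2+s)+g(x_2-s)\le2w+Cs^2$. Since $g\ge0$, it follows that $g(x_2+s)\le Cw$. Also $g_+(x_2+s)=g_+(x_2)+g_+'(x_2)s+O(w)$. Hence $\cV\cap B(x,\sqrt w)$ lies within distance $C_1w$ of a straight line through $x$.

Take Cartesian coordinates $(\xi,\eta)$ centered at $x$, with $\xi$ along this line. The harmonic function
\[
\cosh\frac{\xi}{C_1w}\,\cos\frac{\eta}{C_1w}
\]
is positive on $\overline\cV\cap B(x,\sqrt w)$ and equals $1$ at $x$. On $\overline\cV\cap\del B(x,\sqrt w)$ we have $|\xi|\ge\sqrt w/2$, so there it is at least $ce^{c/\sqrt w}$. Since $\Psi=0$ on $\Gamma$, the maximum principle gives \eqref{decay}.

\emph{Step 3: derivatives.} Let $x\in\overline\cV\cap Q_{\sigma/2}$ and $w=g(x_2)$. As $|g_\pm'|\le1$, the disc $B(x,w/10)$ meets at most one of the two graphs, and $g\le2w$ in it. Rescale this disc to unit size and apply the local Schauder estimate together with \eqref{decay}:
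\[
\|\Psi\|_{C^{k+2,\alpha}(\overline\cV\cap B(x,w/20))}\le Cw^{-k-3}e^{-c/\sqrt w}\le C'e^{-c'/\sqrt w}\le C''w .
\]
This gives the second bound in \eqref{vacbound}. It also bounds the H\"older quotients of the derivatives at two points $x,x'\in\overline\cV\cap Q_{\sigma/2}$ when $|x-x'|<\max(w,w')/20$. For the other pairs, the derivatives themselves are $O(w+w')=O(|x-x'|)$. Outside $Q_{\sigma/4}$ the local Schauder estimate applies at a fixed scale. This proves \eqref{vacbound}.

\emph{Step 4: limits.} Let admissible maps $X_m$ converge in $C^1$ to an admissible $X$, and suppose the corresponding $\Psi_m$ satisfy \eqref{vacbound}. Extend $\Psi_m$ and its derivatives of order at most $k+2$ to uniformly H\"older functions on the chamber. Along a subsequence they converge uniformly, and the limit satisfies \eqref{vac} and \eqref{vacbound} for $X$. By uniqueness it does not depend on the subsequence. Taking $X_m=X-U_*/m$ settles the case $\delta(X)=0$, by Lemma~\ref{geom}(iii). Taking an arbitrary sequence then proves the continuity of $q$.
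\end{proof}

\subsection{Reflection of the magnetic pressure}

\begin{proposition}\label{reflect}
There is $c_0>0$ with the following property. If $X$ is admissible, $\|X-X_*\|_{k+2,\rho}<r_0$ and $0<\rho\le\min(\rho_0,c_0\delta(X))$, then $\|q[X]\|_{k+1,\rho}\le C$.
\end{proposition}

\begin{proof}
Identify $\T\times\R$ with $\C/2\pi\Z$, and let $z=Z_1+iZ_2$, which is holomorphic in $S_\rho$. For $X_*$ we have $Z'\cdot Z'=J_{X_*}(\cdot,L)$. So, $r_0$ being small, $1/(Z'\cdot Z')$ is bounded in $E^{k+1}_\rho$. In particular $|z'|\ge c$. Since also $|z''|\le C$, the map $z$ takes distinct values at any two points of $S_\rho$ closer than a fixed $c_1>0$.

We claim that $z(\theta+iy)\in\cV$ for real $\theta$ and $0<y<\rho$. This is true for small $y$, because $iz'(\theta)$ points into the vacuum. If $c_0$ is small, the path $y\mapsto z(\theta+iy)$ is too short to reach a wall. Suppose it meets the interface, so that $z(\theta+iy)=z(\theta')$ with $\theta'$ real. Then \eqref{chord} gives
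\[
c\min\big(|\theta-\theta'|,\delta(X)\big)\le C\rho\le Cc_0\,\delta(X).
\]
For small $c_0$ this forces $|\theta-\theta'|\le C'\rho$, and then $0<|\theta+iy-\theta'|<c_1$. This contradiction proves the claim.

The function $H=h_1-ih_2$ is holomorphic in $\cV$, and it is bounded in $C^{k+1,\alpha}(\overline\cV)$ by Proposition~\ref{real}. By the claim and the chain rule,
\begin{equation}\label{f}
f(\theta)=H(z(\theta))\,z'(\theta)
\end{equation}
is holomorphic for $0<\Im\theta<\rho$ and bounded in $C^{k+1,\alpha}$ on this half-strip. For real $\theta$, the tangency of $h$ gives $f=h(Z)\cdot Z'\in\R$. By Schwarz reflection, $f$ extends to $S_\rho$ with $\|f\|_{k+1,\rho}\le C$. Finally,
\begin{equation}\label{qf}
q[X]=\frac{f^2}{2\,Z'\cdot Z'},
\end{equation}
and the algebra property finishes the proof.
\end{proof}

\section{Forward-in-time splash--squeeze construction}\label{constr}

The term $F_1$ is quadratic in $U$. So, for any $\mu>0$, the map $X(t)=Y(t/\eps\mu)$ solves \eqref{L} if and only if
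\begin{equation}\label{Y}
\del_s^2Y=F_1(Y,\del_sY)+(\eps\mu)^2F_2(Y,q[Y]),\qquad Y(0)=X_0,\qquad \del_sY(0)=\mu U_0 .
\end{equation}
We treat $\mu$ as an unknown, to be determined by the condition that the splash occur at $s=T$. Set
\[
K=c_0\kappa/2,\qquad \rho(s)=K(T-s).
\]
The constant $K$ does not depend on $T$ or $\eps$.

\begin{proposition}\label{exist}
If $T$ and $\eps$ are small enough, there are $\mu\in[\frac12,\frac32]$ and a solution $Y$ of \eqref{Y} on $[0,T]$, consisting of admissible maps, such that
\[
\|Y(s)-X_*\|_{k+2,\rho(s)}<r_0,\qquad \|\del_sY(s)\|_{k+1,\rho(s)}\le C,\qquad \delta(Y(s))\ge\tfrac\kappa2(T-s),\qquad \delta(Y(T))=0 .
\]
\end{proposition}

\begin{proof}
Let $\cK$ be the set of continuous symmetric maps $v:[0,T]\times\Sigma\to\R^2$ with $\|v(s)\|_{k+1,\rho(s)}\le r$ for all $s$. It is convex, and it is closed under uniform convergence. For $v\in\cK$ and $\mu\in[\frac12,\frac32]$, put
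\[
Y^\mu(s)=X_0+\mu sU_0+\int_0^sv(s')\,ds' .
\]
Assume $KT\le\rho_0$. By \eqref{close} and Lemma~\ref{gain},
\[
\|Y^\mu(s)-X_*\|_{k+2,\rho(s)}\le CT+Cr/K,\qquad \sup|\mu^{-1}\del_sY^\mu-U_*|\le CT+2r .
\]
Fix $r$ so small that both right sides are less than $r_0/2$ for all small $T$. Then every $Y^\mu(s)$ is admissible, and $\|\del_sY^\mu(s)\|_{k+1,\rho(s)}\le C$.

\emph{Choice of $\mu$.} We have
\[
Y^\mu(T)=X_*+(\mu-1)TU_*+e,\qquad \sup|e|\le T(CT+r)<Tr_0/2 .
\]
Apply Lemma~\ref{geom}(iii), with $\lambda=T/2$, to the segment from $Y^{1/2}(T)$ to $X_*$ and to the segment from $X_*$ to $Y^{3/2}(T)$. Since $\delta(X_*)=0$, we get $\delta(Y^{1/2}(T))>0>\delta(Y^{3/2}(T))$. By the same lemma, $\delta(Y^\mu(T))$ is strictly decreasing in $\mu$, because $\del_\mu Y^\mu(T)=TU_0$. It is also continuous in $(\mu,v)$. Hence it has a unique zero $\mu=\mu(v)$, which depends continuously on $v$.

Write $Y=Y^{\mu(v)}$. Lemma~\ref{geom}(iii), now applied in the variable $s$, gives $\delta(Y(s))\ge\kappa(T-s)/2$. That is, $\rho(s)\le c_0\,\delta(Y(s))$.

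\emph{The fixed point.} Define
\[
(\cT v)(s)=\int_0^s\Big(F_1(Y,\del_sY)+(\eps\mu)^2F_2(Y,q[Y])\Big)\,ds' .
\]
By Propositions~\ref{reflect} and~\ref{plasma}, $\|F_1\|_{k+1,\rho(s)}+\|F_2\|_{k,\rho(s)}\le C$. The integrand, as an element of $C(\Sigma)$, depends continuously on $(s,v)\in[0,T]\times\cK$. Indeed, $Y$, $\del_sY$ and $q[Y]$ are continuous in the uniform norm, by Proposition~\ref{real} for the last one. By interpolation they are continuous in H\"older norms with any exponent smaller than $\alpha$, and $\cL_Y^{-1}$ is continuous in such norms.

Estimate the integral of $F_1$ directly and that of $F_2$ by Lemma~\ref{gain}:
\[
\|(\cT v)(s)\|_{k+1,\rho(s)}\le CT+C\eps^2/K .
\]
This is at most $r$ when $T$ and $\eps$ are small. So $\cT$ is a continuous map from $\cK$ to itself. Its image is uniformly Lipschitz in $(s,a)$, hence precompact. Schauder's theorem says that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact \cite[Corollary 11.2]{GT}. For such a fixed point, $Y$ solves \eqref{Y}.
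\end{proof}

From now on $T$ and $\eps$ are fixed, and
\[
X(t)=Y(t/\eps\mu),\qquad \tS=\eps\mu T .
\]
For $t<\tS$, Vitali's theorem shows that $X$ is $C^2$ in time with values in $C^\infty(\Sigma)$. So Proposition~\ref{back} gives a solution of \eqref{MHD}. By the continuity just proved, the equations hold at $t=\tS$ as well. At that time the plasma fields are understood separately on the two sides of the contact point.

\section{Supporting lemmas and estimates}\label{support}

\subsection{H\"older continuous holomorphic functions}

In $D_\rho$ we write $d(a)=\rho-N(a)$ for the depth of a point.

\begin{lemma}\label{holder}
Let $0<\rho\le1$.
\begin{enumerate}
\item[(a)] If $f\in E^0_\rho$, then $|\nabla^lf|\le C\|f\|_{0,\rho}\,d^{\alpha-l}$ for $l=1,2$.
\item[(b)] If $f$ is holomorphic in $D_\rho$, $\|f\|_{C^{j,\alpha}(\Sigma)}\le M$ and $|\nabla^{j+1}f|\le Md^{\alpha-1}$, then $\|f\|_{j,\rho}\le C_jM$.
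\item[(c)] If $f$ is holomorphic in $S_\rho$ and $|f(\theta+s)-f(\theta)|\le M|s|^\alpha$ for all real $s$, then $|f'(\theta)|\le2M(\rho-|\Im\theta|)^{\alpha-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Cauchy's estimate to $f-f(a)$ on the ball of radius $d(a)/3$ about $a$.

(b) By convexity it suffices to treat $j=0$. Let $a_1$ be the point of $\Sigma$ nearest to $a$, and put $a_\lambda=(1-\lambda)a+\lambda a_1$. Then $|a-a_1|<\rho$ and $d(a_\lambda)\ge\lambda\rho$. Integrating $\nabla f$ gives $|f(a)-f(a_\lambda)|\le M(\lambda\rho)^\alpha/\alpha$. In particular $f$ is bounded.

Given $a,a'$ at distance $\ell$, take $\lambda=\min(1,\ell/\rho)$, and note that $|a_\lambda-a'_\lambda|\le\ell$. If $\lambda=1$, these two points lie in $\Sigma$. Otherwise the segment joining them has depth at least $\ell$. In both cases $|f(a_\lambda)-f(a'_\lambda)|\le M\ell^\alpha$.

(c) Let $d=\rho-|\Im\theta|$. Cauchy's estimate for $f(\cdot+s)-f$ gives $|f'(\theta+s)-f'(\theta)|\le M|s|^\alpha/d$. Average over $0\le s\le d$, and use $|f(\theta+d)-f(\theta)|\le Md^\alpha$.
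\end{proof}

\begin{proof}[Proof of Lemma~\ref{gain}]
The $E^j_{\rho(t)}$ norm of the integral is at most $Mt\le M/K$. Let $G$ be a derivative of $F$ of order $j+1$, and let $a,a'$ be points of $D_{\rho(t)}$, or of $\Sigma$ if $\rho(t)=0$. The segment joining them has depth at least $y=K(t-s)$ in $D_{\rho(s)}$. By Lemma~\ref{holder}(a),
\[
|G(s,a)|\le CMy^{\alpha-1},\qquad |G(s,a)-G(s,a')|\le CM\min\big(y^{\alpha-1},\,|a-a'|\,y^{\alpha-2}\big).
\]
Integrate in $s$, using $|ds|=dy/K$ and $y\le1$. The first bound gives $CM/K$, and the second gives $CM|a-a'|^\alpha/K$.
\end{proof}

\subsection{The Dirichlet problem}

\begin{proof}[Proof of Lemma~\ref{laplace}]
The case $\rho=0$ is the Schauder estimate. Let $\rho>0$ and $\|f\|_{j,\rho}=1$. By Lemma~\ref{holder}(b), it suffices to extend $P$ holomorphically to $D_\rho$ with
\begin{equation}\label{goal}
|\nabla^{j+3}P|\le Cd^{\alpha-1}.
\end{equation}

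\emph{Step 1: real $\psi$.} For $\zeta\in S_\rho$, let $P_\zeta$ solve the Dirichlet problem on $\Sigma$ with right side $f(\cdot+\zeta,\cdot)$. It is smooth, holomorphic in $\zeta$, and bounded in $C^{j+2,\alpha}(\Sigma)$ uniformly in $\zeta$. For real $s$ we have $P_{\zeta+s}=P_\zeta(\cdot+s,\cdot)$. So $P(\zeta,\psi)=P_\zeta(0,\psi)$ extends $P$ to $S_\rho\times[-L,L]$, holomorphically in the first variable, and its derivatives of order $j+2$ satisfy the hypothesis of Lemma~\ref{holder}(c). This proves \eqref{goal} on $S_\rho\times[-L,L]$ for every derivative that contains $\del_\theta$. The remaining one is $\del_\psi^{j+3}P=\del_\psi^{j+1}f-\del_\theta^2\del_\psi^{j+1}P$, which obeys the same bound by Lemma~\ref{holder}(a).

\emph{Step 2: complex $\psi$.} The functions $R_\pm=P_\psi\pm iP_\theta$ satisfy $(\del_\psi\mp i\del_\theta)R_\pm=f$. Fix $\psi_0\in[-L,L]$. Integration along characteristics gives
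\begin{equation}\label{dal}
R_\pm(\theta,\psi)=R_\pm\big(\theta\pm i(\psi-\psi_0),\psi_0\big)+\int_{\psi_0}^{\psi}f\big(\theta\pm i(\psi-s),s\big)\,ds
\end{equation}
for $\psi\in[-L,L]$ with $|\Im\theta|+2|\psi-\psi_0|<\rho$. For complex $\psi$ and $s$ on the segment from $\psi_0$ to $\psi$,
\begin{equation}\label{depth}
N\big(\theta\pm i(\psi-s),s\big)\le|\Im\theta|+2|\psi-\psi_0|-|\psi-s| .
\end{equation}
So the right side of \eqref{dal} is holomorphic in the convex set $\{|\Im\theta|+2|\psi-\psi_0|<\rho\}$. It extends $R_\pm$, and hence $P$, to this set. As $\psi_0$ varies these sets cover $D_\rho$. Each nonempty intersection of two of them is connected and meets $S_\rho\times[-L,L]$, so the extensions agree.

Now let $a=(\theta,\psi)\in D_\rho$, and take $\psi_0$ to be the point of $[-L,L]$ nearest to $\psi$. Formula \eqref{dal} also holds with $\del^\beta R_\pm$ and $\del^\beta f$ in place of $R_\pm$ and $f$; take $|\beta|=j+2$. By \eqref{depth}, the point $(\theta\pm i(\psi-s),s)$ has depth at least $d(a)+|\psi-s|$. The first term is therefore at most $Cd(a)^{\alpha-1}$, by Step 1. By Lemma~\ref{holder}(a), the integral is at most
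\[
C\int_0^\infty(d(a)+y)^{\alpha-2}\,dy\le C'd(a)^{\alpha-1}.
\]
This proves \eqref{goal}.
\end{proof}

\section{Breakdown of analyticity}\label{breakdown}

The next two propositions concern a short time interval around a fixed $t_0<\tS$, on which the pinch is bounded below. Constants may now depend on $t_0$ and on the solution.

\subsection{Analyticity before the splash}

We already know that the solution is analytic in the labels. It remains to include the time variable.

\begin{proposition}\label{analytic}
For $0\le t<\tS$, the functions $Z,u,b,p,\Psi$ are jointly analytic in time and space, up to the boundary.
\end{proposition}

\begin{proof}
Denote objects at time $t_0$ by a superscript $0$.

\emph{Step 1: $q$ is a holomorphic function of the curve.} Let $Z$ be close to $Z^0$ in $C^{k+2,\alpha}(\T)$. Extend $Z-Z^0$ constantly along the normals of $\Gamma^0$, cut it off in a thin collar, and add the identity. This gives a map $\Phi$ on $\overline{\cV^0}$ that is affine in $Z$. For real $Z$ it is a diffeomorphism onto the vacuum of $Z$. Problem \eqref{vac} then becomes the linear equation
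\[
\Big(\dive(A_\Phi\nabla\chi),\ \int_{\cW_1}\del_\nu\chi,\ \int_{\cW_2}\del_\nu\chi\Big)=(0,1,1)
\]
for $\chi=\Psi\circ\Phi$, in the space of $C^{k+2,\alpha}(\overline{\cV^0})$ functions that vanish on $\Gamma^0$ and are constant on each wall. The operator on the left depends holomorphically on complex $Z$. At $Z=Z^0$ it is an isomorphism onto $C^{k,\alpha}\times\C^2$, by Schauder theory and uniqueness. Hence $\chi$, and with it $q[Z]\in C^{k+1,\alpha}(\T)$, extend to bounded holomorphic functions on a complex ball about $Z^0$.

For small real $s$ we have $q[Z(\cdot+s)]=q[Z](\cdot+s)$. This is clear for real $Z$, and it follows for complex $Z$ in a smaller ball by the identity theorem. Now let $\rho_1,r_1$ be small, $\rho\le\rho_1$, and $\|Z-Z^0\|_{k+2,\rho}<2r_1$. Then
\[
q[Z](\theta+iy)=q[Z(\cdot+iy)](\theta)
\]
defines a holomorphic extension of $q[Z]$ to $S_\rho$, bounded in $C^{k+1,\alpha}$ on each horizontal line. By Lemma~\ref{holder}(b),(c), it is bounded in $E^{k+1}_\rho$. It also depends holomorphically on $Z$.

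\emph{Step 2: complex time.} Write \eqref{F} as $\del_tW=\mathcal F(W)$ for $W=(X,\del_tX)$. By Step 1 and Proposition~\ref{plasma}, $\mathcal F$ is a bounded holomorphic map from the ball of radius $2r_1$ about $W^0$ in $E^{k+2}_\rho\times E^{k+1}_\rho$ to $E^{k+1}_\rho\times E^k_\rho$. By Cauchy's estimate it is Lipschitz on the ball of radius $r_1$. Both bounds are uniform in $\rho\le\rho_1$.

For large $\Lambda$, consider the functions $W$ holomorphic in $\{(t,a):N(a)+\Lambda|t-t_0|<\rho_1\}$ such that each $W(t)$ lies in the closed ball of radius $r_1$ with $\rho=\rho_1-\Lambda|t-t_0|$. Apply Lemma~\ref{gain} along the rays from $t_0$. It shows that
\[
W\mapsto W^0+\int_{t_0}^t\mathcal F(W)
\]
maps this set to itself and has Lipschitz constant $C/\Lambda<1$. So there is a solution holomorphic in $(t,a)$. The same Lipschitz estimate, for real $t$, shows that it coincides with ours. Thus $X$, $q[X]$ and $P$ are jointly analytic, and so are $u,b,p$.

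\emph{Step 3: the vacuum.} The function $f$ in \eqref{f} does not vanish for real $\theta$, so it is jointly analytic by \eqref{qf}. Inverting $z(t,\cdot)$ in \eqref{f} shows that $h$, and hence $\Psi$, is jointly analytic near the interface. Given any other point of $\overline{\cV^0}$, choose the collar in Step 1 so that it avoids this point. Near the point $\Psi(t)=\chi$, which is an analytic function of $t$ with values in harmonic functions that are constant on the walls. It is therefore jointly analytic, by reflection if the point lies on a wall.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
A classical solution $(\tilde u,\tilde b,\tilde p,\tilde\Psi,\tilde\Gamma)$ that agrees with ours at a time $t_0<\tS$ agrees with it for a short time afterwards.
\end{proposition}

\begin{proof}
By Proposition~\ref{analytic}, $u,b,p,\Psi$ continue analytically to a two-sided collar of $\Gamma(t)$, where they still satisfy their differential equations. For $t$ near $t_0$, the curve $\tilde\Gamma(t)$ lies in this collar and is $C^1$ close to $\Gamma(t)$. So the differences $\hat u=\tilde u-u$, $\hat b=\tilde b-b$ and $\hat p=\tilde p-p$ are defined in $\tilde\Omega$, and $\hat\Psi=\tilde\Psi-\Psi$ is harmonic in $\tilde\cV$. Let
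\[
\cE=\frac12\int_{\tilde\Omega}\big(|\hat u|^2+|\hat b|^2\big)+\frac12\int_{\tilde\cV}|\nabla\hat\Psi|^2 .
\]

Since $\nabla\Psi\neq0$ on $\Gamma$, we may use $\Psi$ as a transversal coordinate in the collar. In this coordinate $\tilde\Gamma$ is the graph of $-\hat\Psi$. The regions $\Omega$ and $\tilde\Omega$ have equal areas, so $\int_{\tilde\Gamma}\omega\hat\Psi=0$ for a weight $\omega$ with $c\le\omega\le C$. The Poincar\'e and trace inequalities then give $\|\hat\Psi\|_{H^1(\tilde\cV)}^2\le C\cE$.

Subtracting the equations in the plasma, we find
\begin{align*}
(\del_t+\tilde u\cdot\nabla)\hat u&=\tilde b\cdot\nabla\hat b-\nabla\hat p+\hat b\cdot\nabla b-\hat u\cdot\nabla u,\\
(\del_t+\tilde u\cdot\nabla)\hat b&=\tilde b\cdot\nabla\hat u+\hat b\cdot\nabla u-\hat u\cdot\nabla b .
\end{align*}
The field $\tilde b$ is divergence free and tangent to $\del\tilde\Omega$. On each wall, $\del_t\hat\Psi$ is constant and $\hat\Psi$ has zero flux. Therefore
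\begin{equation}\label{dE}
\frac{d\cE}{dt}\le C\cE-\int_{\tilde\Gamma}\Big(\hat p\,\hat u\cdot n+\del_t\hat\Psi\,\del_n\hat\Psi+\tfrac12|\nabla\hat\Psi|^2\,\tilde u\cdot n\Big).
\end{equation}

The functions $\frac12|\nabla\Psi|^2-p$ and $\del_t\Psi+u\cdot\nabla\Psi$ vanish on $\Gamma$. So they equal $m_1\Psi$ and $m_2\Psi$, with $m_1,m_2$ smooth in the collar. On $\tilde\Gamma$ we have $\Psi=-\hat\Psi$, $\tilde p=\frac12|\nabla\tilde\Psi|^2$ and $\del_t\tilde\Psi=-\tilde u\cdot\nabla\tilde\Psi$. Hence, on $\tilde\Gamma$,
\[
\hat p=\nabla\tilde\Psi\cdot\nabla\hat\Psi-\tfrac12|\nabla\hat\Psi|^2-m_1\hat\Psi,\qquad
\del_t\hat\Psi=-\hat u\cdot\nabla\tilde\Psi-u\cdot\nabla\hat\Psi+m_2\hat\Psi .
\]
The two terms containing $\nabla\tilde\Psi$ cancel in \eqref{dE}, because $\nabla\tilde\Psi$ is normal. What remains is
\[
\frac{d\cE}{dt}\le C\cE+\int_{\tilde\Gamma}\Big((u\cdot\nabla\hat\Psi)\nabla\hat\Psi-\tfrac12|\nabla\hat\Psi|^2u-m_2\hat\Psi\nabla\hat\Psi\Big)\cdot n+\int_{\tilde\Gamma}m_1\hat\Psi\,\hat u\cdot n .
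\]

Cut off $u,m_1,m_2$ inside the collar. In the first integral, apply the divergence theorem in $\tilde\cV$. The second derivatives of $\hat\Psi$ cancel because it is harmonic, so this integral is at most $C\|\hat\Psi\|_{H^1}^2$. For the second, extend $m_1\hat\Psi$ to an $H^1$ function on $\tilde\Omega$ and use $\nabla\cdot\hat u=0$. This bounds it by $C\|\hat\Psi\|_{H^1}\|\hat u\|_{L^2}$. Thus $d\cE/dt\le C\cE$, and $\cE=0$ by Gronwall's inequality. Then $\hat\Psi=0$, so $\tilde\Gamma=\Gamma$, and all the fields agree.
\end{proof}

\subsection{Singularity formation}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the solution constructed in Section~\ref{constr}. Its field $b_0$ is nowhere zero by \eqref{data}. Uniqueness follows from Proposition~\ref{unique} and continuity in time.

By Propositions~\ref{exist} and~\ref{real} and the bound on $\cL_X^{-1}$, the map $X$ is bounded in $C^{k+2,\alpha}(\Sigma)$, and $\del_tX$, $\cB X$, $P$ and $h$ are bounded in $C^{k+1,\alpha}$. The Jacobian of $X$ is bounded below, and continuity of $Z$ in $C^{k+2}$ follows by interpolation. This proves part 1. The pinch is positive for $t<\tS$ and zero at $\tS$, so part 2 follows from Lemma~\ref{geom}(ii).

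At time $\tS$, the double point splits the interface into a loop around $\cW_2$ and a curve that winds around the cylinder below $\cW_1$. So the vacuum has two components, each doubly connected and bounded by one wall and part of $\Gamma$. Map either component conformally onto a round annulus, with coordinate $\zeta$. There $\Psi$ is harmonic, with boundary values $0$ and a positive constant. It is therefore a nonconstant affine function of $\log|\zeta|$, and has no critical points. By Hopf's lemma, $h\neq0$ on the walls and on $\Gamma\setminus\{\xS\}$ as well. The width $g$ has a double zero at the height of $\xS$, so \eqref{vacbound} gives $|h(\tS,x)|\le Ce^{-c/|x-\xS|}$. This proves part 3.

Analyticity for $0\le t<\tS$, including that of the data, is Proposition~\ref{analytic}. Suppose that $h(\tS)$ had a real-analytic extension to a disc about $\xS$. The function $h_1-ih_2$ satisfies the Cauchy--Riemann equations on an open part of the disc, so it would be holomorphic in the whole disc. It is not identically zero, so its zero at $\xS$ would have finite order. This contradicts the exponential bound in part 3, and proves part 4.
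\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{CCFG} A.~Castro, D.~C\'ordoba, C.~Fefferman and F.~Gancedo, Breakdown of smoothness for the Muskat problem, \emph{Arch. Ration. Mech. Anal.} 208 (2013), 805--909.

\bibitem{CCFGG} A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo and J.~G\'omez-Serrano, Finite time singularities for the free boundary incompressible Euler equations, \emph{Ann. of Math.} 178 (2013), 1061--1134.

\bibitem{CEH} D.~C\'ordoba, A.~Enciso and M.~Hernandez, Splash--squeeze singularities and analytic breakdown in ideal incompressible MHD, arXiv:2512.02144.

\bibitem{CS} D.~Coutand and S.~Shkoller, On the finite-time splash and splat singularities for the 3-D free-surface Euler equations, \emph{Comm. Math. Phys.} 325 (2014), 143--183.

\bibitem{Dafermos} C.~M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

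\bibitem{DPG} G.~Da Prato and P.~Grisvard, \'Equations d'\'evolution abstraites non lin\'eaires de type parabolique, \emph{Ann. Mat. Pura Appl.} 120 (1979), 329--396.

\bibitem{FIL} C.~Fefferman, A.~D. Ionescu and V.~Lie, On the absence of splash singularities in the case of two-fluid interfaces, \emph{Duke Math. J.} 165 (2016), 417--462.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hao} C.~Hao, A conditional no-splash criterion for two-fluid Euler--MHD interface, arXiv:2610.38555.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, Some properties of fractional integrals II, \emph{Math. Z.} 34 (1932), 403--439.

\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru and M.~A. Taylor, Sharp well-posedness for the free boundary MHD equations, arXiv:2412.15625.

\bibitem{LL} S.~Liu and T.~Luo, On the 2D plasma-vacuum interface problems for ideal incompressible MHD, arXiv:2503.23336.

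\bibitem{LY} T.~Luo and S.~Yang, Low-regularity a priori estimates, blow-up criterion, and self-intersection singularities for free-boundary ideal magnetohydrodynamics with surface tension, arXiv:2607.00891.

\bibitem{Nagumo} M.~Nagumo, \"Uber das Anfangswertproblem partieller Differentialgleichungen, \emph{Japan. J. Math.} 18 (1942), 41--47.

\bibitem{Nirenberg} L.~Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, \emph{J. Differential Geom.} 6 (1972), 561--576.

\bibitem{Nishida} T.~Nishida, A note on a theorem of Nirenberg, \emph{J. Differential Geom.} 12 (1977), 629--633.

\bibitem{SWZ} Y.~Sun, W.~Wang and Z.~Zhang, Well-posedness of the plasma-vacuum interface problem for ideal incompressible MHD, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 81--113.

\bibitem{Zub} O.~Zubelevich, On some abstract version of the Cauchy--Kowalewski problem, arXiv:math/0403293.

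\end{thebibliography}

\end{document}
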